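\documentclass[a4paper,english]{article}
\usepackage[margin=2.68cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\TRED}{\textsc{TR Edge Deletion}}
\newcommand{\abTRED}{\textsc{$(\alpha,\beta)$-TR Edge Deletion}}

\title{Restricting the size of an epidemic in temporal networks:\\
a short proof via departure times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epidemic on a temporal graph can be contained by deleting edges until no
vertex reaches more than $h$ vertices. Enright, Meeks, Mertzios and Zamaraev
proved, using Courcelle's theorem, that finding a smallest such set of edges is
fixed-parameter tractable with respect to $h$, the maximum degree $\Delta$ and
the treewidth $w$. We give a short, elementary proof. Each vertex chooses a
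small table of departure times, and an edge is deleted exactly when its label
lies strictly between two corresponding entries at its ends. Optimising the
tables takes time $(\Delta+1)^{\mathcal{O}(hw)}n$ on an $n$-vertex graph. The
same idea proves the ``clocked'' version of the theorem.
\end{abstract}

\section{Introduction and motivation}

A disease can pass along a chain of contacts only if the contacts occur in the
right order. Temporal graphs, in the formalism of Kempe, Kleinberg and
Kumar~\cite{KKK}, record this order; see~\cite{Meeks} for a recent survey of
their algorithmic theory.

\begin{definition}[Temporal graph, temporal path]
A \emph{temporal graph} $(G,\lambda)$ consists of a graph $G=(V,E)$ and a time
label $\lambda(e)\in\mathbb{N}$ for each edge $e$. A path or walk in $G$ is
\emph{temporal} if its labels strictly increase.
\end{definition}

Enright, Meeks, Mertzios and Zamaraev~\cite{EMMZ} asked how many edges must be
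deleted so that every vertex reaches at most $h$ vertices by temporal paths.
They showed that this problem, \TRED, is hard even on very restricted inputs.
Their main algorithmic theorem \cite[Theorem~5.4]{EMMZ} states that it is
fixed-parameter tractable (FPT) with respect to $h$, the maximum degree and the
treewidth of $G$ together. The proof encodes the input as a relational
structure, bounds the treewidth of that structure, writes a monadic second-order
formula with a clause for every rooted tree on $h+1$ vertices, and applies an
optimisation version of Courcelle's theorem. The extension to bounded waiting
times \cite[Theorem~6.7]{EMMZ} needs a second and longer formula.

D\"oring, Enright, Larios-Jones and Skretas~\cite{DELS} have since developed
such encodings into general meta-theorems, with a library of reusable formulas.
This shortens the encoding step, but the algorithm still comes from Courcelle's
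theorem. Explicit dynamic programs on tree decompositions are known for several
related problems: static edge deletion~\cite{EM}, ordering edges to minimise
reachability~\cite{EMS}, and perturbing labels to maximise it~\cite{ELMP}. The
last two store timing information about paths through a bag, and are the closest
precedents for our approach.

\paragraph*{Our contribution.}
Our main purpose is to reprove the FPT theorem directly, which we do in
Section~\ref{sec:fpt}. We optimise over labellings of the vertices instead of
over sets of edges. Every labelling determines a valid deletion, and whether an
edge is deleted depends only on its two ends (Lemma~\ref{lem:key}). What remains
is to minimise a sum of edge costs on $G$ itself, which takes one recurrence. No
logic, auxiliary structure or list of forbidden subgraphs is needed. The only
result we import is an algorithm for finding a tree decomposition, which the
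original proof also requires. The argument gives an explicit running time,
linear in the number of vertices, and Section~\ref{sec:clocked} extends it to
bounded waiting times.

The ingredients have familiar sources. Latest departure times are standard in
temporal path algorithms~\cite{Wu}. Paying for the edges that violate a vertex
labelling imitates the description of a minimum cut by potentials. The
recurrence is ordinary nonserial dynamic programming~\cite{BB}. Our contribution
is the reformulation that connects them.

Section~\ref{sec:hard}, which is independent of the algorithm, observes that the
two hardness theorems \cite[Theorems~3.1 and~3.2]{EMMZ} also have a short common
proof.

\section{Preliminaries}

Throughout, $G=(V,E)$ has $n$ vertices, maximum degree $\Delta$ and treewidth
$w$. To avoid trivial cases we assume that $h\geq1$ and $E\neq\emptyset$, so that
$\Delta,w\geq1$. Arithmetic operations and comparisons have unit cost. A set of
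vertices is \emph{connected} if it induces a connected subgraph of $G$.

The \emph{reachability set} of $v$ consists of $v$ and all vertices to which $v$
has a temporal path. It is connected. It does not change if we allow temporal
walks, since cutting out a closed subwalk leaves the labels increasing. A set
$X\subseteq E$ is a \emph{valid deletion} if every reachability set in
$(G,\lambda)\setminus X$ has at most $h$ elements.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\TRED

\smallskip
\textbf{Input:} $(G,\lambda)$ and integers $k,h$.\\
\textbf{Question:} Does some valid deletion have at most $k$ edges?
\end{minipage}}

\section{Computational hardness}\label{sec:hard}

The construction below is the \textsc{Set Cover} gadget used for
inapproximability in \cite[Theorem~4.7]{EMMZ}, with less padding. It replaces
both the reduction from \textsc{Clique} and the reduction from \textsc{3,4-SAT}
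in that paper.

\begin{theorem}\label{thm:hard}
Restrict \TRED\ to inputs with labels in $\{1,2\}$. The problem is W[2]-hard,
and hence W[1]-hard, with respect to $k$. Under the Exponential Time Hypothesis
(ETH) it has no $f(k)n^{o(k)}$-time algorithm. It is NP-complete even when
$h\leq5$ and $\Delta\leq4$.
\end{theorem}

\begin{proof}
Let $\mathcal{F}$ be a family of nonempty subsets of $U$, each of size at most
$a$, with every element in at most $b$ sets. Put $h=\max\{2a,b+2\}$. Take the
incidence graph on $U\cup\mathcal{F}$, attach $h-2|S|$ leaves to each
$S\in\mathcal{F}$, and label all these edges $1$. Attach to each $x\in U$ a leaf
$x'$ by an edge labelled $2$.

A vertex outside $\mathcal{F}$ reaches only itself and its neighbours, so at
most $b+2\leq h$ vertices. The temporal paths from $S\in\mathcal{F}$ form a tree
on $h+1$ vertices, made of the edges at $S$ and the edges $xx'$ with $x\in S$.
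A deletion is therefore valid exactly when it meets each of these trees. If
$Y\subseteq U$ meets every set in $\mathcal{F}$, then $\{xx':x\in Y\}$ is valid.
Conversely, in a valid deletion replace each edge $xx'$ by $x$, and each edge at
a set $S$ by any element of $S$; the result meets every set in $\mathcal{F}$.
So the smallest valid deletion and the smallest hitting set have the same size.

Taking $\mathcal{F}$ to be the closed neighbourhoods of a graph gives a
polynomial-time reduction, preserving $k$, from \textsc{Dominating Set}. That
problem is W[2]-hard and has no $f(k)n^{o(k)}$-time algorithm under
ETH~\cite[Chapters~13 and~14]{Cygan}. Taking $\mathcal{F}$ to be the edges of a
graph of maximum degree three gives a reduction from \textsc{Vertex Cover} on
such graphs, which is NP-hard~\cite{GJS}; here $h=5$ and $\Delta\leq4$. Finally,
the problem is in NP because reachability sets can be computed in polynomial
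time~\cite{KKK}.
\end{proof}

\section{An exact FPT algorithm}\label{sec:fpt}

We first recall how to minimise a sum of edge costs on a graph of small
treewidth. We then show that \TRED\ is a problem of this form.

\subsection{Preliminaries for the algorithm}

A \emph{tree decomposition} of $G$ is a tree with a bag $B_s\subseteq V$ at each
node $s$, such that each edge has both ends in some bag, and the nodes whose
bags contain any given vertex form a nonempty subtree. Its \emph{width} is
$\max_s|B_s|-1$, and the \emph{treewidth} is the least possible width.

\begin{theorem}[Korhonen~\cite{Korhonen}]\label{thm:td}
Given $G$ and an integer $j$, one can in time $2^{\mathcal{O}(j)}n$ either find
a tree decomposition of width at most $2j+1$ or conclude that $w>j$.
\end{theorem}

The next lemma is standard~\cite{BB}; we prove it for completeness.

\begin{lemma}\label{lem:dp}
Let $q>\Delta$. Suppose that each vertex $v$ has a nonempty list $D_v$ of at
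most $q$ states, and each edge $uv$ has a cost table
$c_{uv}\colon D_u\times D_v\to\mathbb{Z}_{\geq0}$. The minimum of
$\sum_{uv\in E}c_{uv}(d_u,d_v)$ over all choices $d_v\in D_v$ can be computed in
time $q^{\mathcal{O}(w)}n$.
\end{lemma}

\begin{proof}
Applying Theorem~\ref{thm:td} with $j=1,2,\ldots$ gives a decomposition with
$2^{\mathcal{O}(w)}n$ bags, each of size at most $2w+2$. Root it, and assign each
edge to one node whose bag contains both its ends. For a choice $\varphi$ of
states on $B_s$, let $c_s(\varphi)$ be the cost of the edges assigned to $s$.
Let $M_s(\varphi)$ be the least cost, over all extensions of $\varphi$, of the
edges assigned to the subtree rooted at $s$.

If $r$ is a child of $s$, then a vertex occurring both inside and outside the
subtree rooted at $r$ belongs to $B_r\cap B_s$. Once $\varphi$ is fixed, the
children can thus be optimised independently:
\[
M_s(\varphi)=c_s(\varphi)+\sum_{r\text{ child of }s}
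\min\{M_r(\psi):\psi=\varphi\text{ on }B_r\cap B_s\}.
\]
Evaluating this from the leaves upwards takes time $q^{\mathcal{O}(w)}$ per node
and per tree edge. The answer is the smallest entry at the root.
\end{proof}

\subsection{The FPT algorithm}

The state of a vertex $v$ will be a claim, for each destination $x$, about the
latest time at which one can leave $v$ and still reach $x$. We do not require
the claim to be true.

\begin{definition}[Timetable, conflict]
A \emph{timetable} for $v$ is a function
\[
d_v\colon V\to\{\lambda(e):e\text{ is incident with }v\}\cup\{-\infty,\infty\}
\]
with $d_v(v)=\infty$, whose \emph{support} $\{x:d_v(x)>-\infty\}$ is connected
and has at most $h$ elements. Given a timetable for each vertex, an edge $uv$ is
a \emph{conflict} if $\lambda(uv)$ lies strictly between $d_u(x)$ and $d_v(x)$
for some $x\in V$.
\end{definition}

\begin{lemma}\label{lem:key}
The minimum size of a valid deletion equals the minimum number of conflicts over
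all choices of timetables.
\end{lemma}

\begin{proof}
Let $X$ be a valid deletion, and consider walks in $(G,\lambda)\setminus X$. Put
$d_v(v)=\infty$. For $x\neq v$, let $d_v(x)$ be the largest first label of a
temporal walk from $v$ to $x$, or $-\infty$ if there is no such walk. The support
of $d_v$ is the reachability set of $v$, so $d_v$ is a timetable. Suppose that
$uv\notin X$ has label $t$ and that $d_v(x)>t$. Then some temporal walk from $v$
to $x$, possibly with no edges, uses only labels greater than $t$. Putting $uv$
in front of it shows that $d_u(x)\geq t$. The same holds with $u$ and $v$
exchanged, so $uv$ is not a conflict. Hence there are at most $|X|$ conflicts.

Conversely, choose any timetables and delete the conflicts. We claim that if a
remaining temporal walk from $u$ to $x$ begins with an edge $uv$ of label $t$,
then $d_u(x)\geq t$. Indeed $d_v(x)>t$, either because $v=x$ or by induction
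applied to the rest of the walk. As $uv$ is not a conflict, $d_u(x)\geq t$
follows. Every vertex reachable from $u$ therefore lies in the support of $d_u$,
and so the deletion is valid.
\end{proof}

The main theorem now follows by counting timetables.

\begin{theorem}\label{thm:main}
\TRED\ can be solved in time $(\Delta+1)^{\mathcal{O}(hw)}n$. In particular, it
is FPT with respect to $h$, $\Delta$ and $w$ together.
\end{theorem}

\begin{proof}
A connected set of at most $h$ vertices containing $v$ can be traced from $v$ by
walking round a spanning tree. This takes at most $2h$ steps, and exactly $2h$
if we allow steps that stay in place. So there are at most $(\Delta+1)^{2h}$
such sets. On each of them there are at most $(\Delta+1)^h$ ways to choose the
values of a timetable. Thus $v$ has at least one and at most
$q=(\Delta+1)^{3h}$ timetables, and we can list them, each stored on its
support, in time $q^{\mathcal{O}(1)}$.

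Let $c_{uv}(d_u,d_v)$ be $1$ if $uv$ is a conflict and $0$ otherwise. Only the
vertices $x$ in the two supports need to be tested, so all cost tables can be
filled in time $q^{\mathcal{O}(1)}n$. Lemma~\ref{lem:dp} computes the minimum
number of conflicts. By Lemma~\ref{lem:key}, it remains only to compare this
number with $k$.
\end{proof}

As remarked in~\cite{EMMZ}, fixed-parameter tractability persists when edges
carry several labels, provided that $\Delta$ bounds the total number of labels
on the edges at a vertex. The proof above covers this case: call an edge a
conflict if any of its labels lies strictly between $d_u(x)$ and $d_v(x)$ for
some $x$. If labels are to be deleted individually, let $c_{uv}$ count the
labels of $uv$ with this property.

\section{A ``clocked'' generalization}\label{sec:clocked}

We now restrict waiting times as in \cite[Section~6]{EMMZ}. Fix natural numbers
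$\alpha\leq\beta$. A \emph{time} is a natural number no larger than the largest
label. An edge $e$ is \emph{open} at time $t$ if
$t+\alpha\leq\lambda(e)\leq t+\beta$.

\begin{definition}[Clocked reachability]
A walk $v_0\ldots v_\ell$ with labels $t_1,\ldots,t_\ell$ is an
\emph{$(\alpha,\beta)$-temporal walk starting at time $t_0$} if $v_{i-1}v_i$ is
open at time $t_{i-1}$ for each $1\leq i\leq\ell$. Let $R_v(t)$ be the set of
vertices, including $v$, reached from $v$ by such walks starting at time $t$.
\end{definition}

The problem \abTRED\ asks whether deleting at most $k$ edges can make
$|R_v(t)|\leq h$ for all $v$ and $t$. Leaving earlier is no longer always
harmless, so a timetable will now list the destinations for each starting time.

\begin{theorem}\label{thm:clocked}
\abTRED\ can be solved in time $(\Delta+1)^{\mathcal{O}(h\Delta w)}n$, even if
$\alpha$ and $\beta$ are part of the input. In particular, it is FPT with
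respect to $h$, $\Delta$ and $w$ together.
\end{theorem}

\begin{proof}
Each edge is open during an interval of times. The ends of these intervals, for
the edges at $v$, divide time into at most $2\Delta+1$ \emph{periods} of $v$,
during each of which the same edges at $v$ are open. A \emph{clocked timetable}
for $v$ assigns to each period a connected set of at most $h$ vertices
containing $v$. Write $S_v(t)$ for the set assigned to the period containing
$t$. An edge $uv$ with label $s$ is a \emph{conflict} unless
\[
S_v(s)\subseteq S_u(t)\quad\text{and}\quad S_u(s)\subseteq S_v(t)
\qquad\text{for every time $t$ at which $uv$ is open.}
\]

Given a solution $X$, take $S_v(t)$ to be $R_v(t)$ in $(G,\lambda)\setminus X$.
This is a clocked timetable, since $R_v(t)$ is connected and depends on $t$ only
through the set of open edges at $v$. An edge outside $X$ is not a conflict,
because putting it in front of a walk gives the required inclusions.

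Conversely, choose any clocked timetables and delete the conflicts. Every
remaining $(\alpha,\beta)$-temporal walk $v_0\ldots v_\ell$ starting at time
$t_0$ satisfies
\[
v_\ell\in S_{v_\ell}(t_\ell)\subseteq S_{v_{\ell-1}}(t_{\ell-1})
\subseteq\cdots\subseteq S_{v_0}(t_0).
\]
Hence $|R_{v_0}(t_0)|\leq h$. The size of a smallest solution is therefore the
minimum number of conflicts.

By the count of connected sets in the proof of Theorem~\ref{thm:main}, each
vertex has at most $q=(\Delta+1)^{2h(2\Delta+1)}$ clocked timetables. Testing
for a conflict takes one inclusion test per period of each endpoint. So the
lists and cost tables can be built in time $q^{\mathcal{O}(1)}n$, and
Lemma~\ref{lem:dp} completes the proof.
\end{proof}

\section{Conclusions and open problems}

We have shown that limiting temporal reachability by edge deletion amounts to
choosing a timetable at each vertex and paying for the conflicts. This proves
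both FPT theorems of~\cite{EMMZ} with explicit running times. The degree bound
serves only to limit the number of timetables. Since $\Delta<n$,
Theorem~\ref{thm:main} also gives a polynomial-time algorithm for fixed $h$ and
$w$ on graphs of arbitrary degree.

It is natural to ask whether the extra factor $\Delta$ in the exponent of
Theorem~\ref{thm:clocked} can be removed. It would also be interesting to know
whether other modifications, such as delaying edges~\cite{MRZ}, have equally
simple descriptions in terms of timetables.

\end{document}
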